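\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\CFK}{\mathcal{CFK}^{\infty}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Upsilon invariants of branched covers via $\pm1$ surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the slice obstruction that Alfieri, Celoria and
Stipsicz derived from $\Upsilon$-type invariants of cyclic branched covers.
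One count of holomorphic triangles bounds all these invariants above and below
by correction terms of $\pm1$ surgeries, and for a slice knot both bounds
vanish. We also recover their computation for alternating torus knots from a
genus one diagram.
\end{abstract}
\maketitle

\section{Introduction}

The knot Floer complex is the source of many concordance invariants, among them
the function $\Upsilon$ of \cite{OSS} and its generalizations $\Upsilon^C$ from
\cite{Al}, indexed by south-west regions $C$ of the plane. More can be learned
about a knot $K\subset S^3$ by applying such invariants to its lift $\wt K$ in
the cyclic branched cover $\Sigma^m(K)$. Grigsby, Ruberman and Strle \cite{GRS}
did this for $\tau$. Alfieri, Celoria and Stipsicz \cite{ACS} did it for
$\Upsilon^C$, obtaining a number $\Upsilon^C_\xi(K)$ for each
$\xi\in H^2(\Sigma^m(K);\Z)$. The first part of this paper is a new proof of
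their main theorem. As in \cite{ACS}, regions are normalized to have the origin
on their boundary.

\begin{thm}[{\cite[Theorem 1.1]{ACS}}]\label{main}
Let $K\subset S^3$ be smoothly slice and let $m$ be a prime power. There is a
subgroup $G<H^2(\Sigma^m(K);\Z)$ with $|G|^2=|H^2(\Sigma^m(K);\Z)|$ such that
$\Upsilon^C_\xi(K)=0$ for every $\xi\in G$ and every south-west region $C$.
\end{thm}

The original proof adapts an argument of Hom \cite{Hom} (see also \cite{HLL}).
It uses the large surgery theorem to show that the invariants $V_s$ vanish, and
then duality and a change of basis to split a trivial summand off the complex.
The splitting can be bypassed by comparing $C$ with a quadrant, as is done for
knots in $S^3$ in \cite[Theorem 3.5]{Al} and \cite{Sa}, but the large surgery
theorem and duality remain. A second proof comes from Zemke's theory of link
cobordism maps \cite{Ze}.

Our proof needs no surgery formula, duality, splitting or link cobordism maps.
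Its one observation is that, for framing $\pm1$ and the right spin$^c$
structure, the \emph{ordinary} two-handle map preserves the Maslov gradings of
both basepoints, and therefore respects the knot filtration. This gives
\[
d(Y_{+1}(K))\ \le\ d(Y)-2\Upsilon^C(Y,K)\ \le\ d(Y_{-1}(K))
\]
in each spin$^c$ structure. For the lift of a slice knot, all three manifolds
bound rational homology balls.

The ingredients have precedents. The triangle map is the one that Ozsv\'ath and
Szab\'o \cite[Section 4]{OSknot} and Rasmussen \cite{Ra} use for large
surgeries; we omit the hard step of their work, which identifies it with an
isomorphism of subcomplexes. Tracking two basepoints through a triangle count
is also the method of \cite{JM,Ze}. In $S^3$ the inequality above can be deduced
from the formula of Ni and Wu \cite{NW}, and the blow-down argument in
Section~\ref{sec:covers} appears in Peters' paper \cite[Section 2]{Pe}. Our
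contribution is the direct route from the triangle map to Theorem~\ref{main}.

The second part, which is independent of the first, treats the computation in
\cite{ACS}. We identify $H^2(\Sigma^2(T_{2,p});\Z)$ with $\Z/p$ using the core
of a Heegaard solid torus, and write $\s_0$ for the spin structure.

\begin{thm}[{\cite[Theorem 1.2]{ACS}}]\label{torus}
Let $p=2n+1$ and $|h|\le n$. There is a graded, filtered homotopy equivalence
\[
\CFK(\Sigma^2(T_{2,p}),\wt T_{2,p},\s_0+h)\simeq\CFK(T_{2,p-2|h|}),
\]
where the Maslov grading on the right is shifted by
$d(\Sigma^2(T_{2,p}),\s_0+h)$. Hence the same holds for the hat, plus and minus
versions.
\end{thm}

The case $h=0$ goes back to Grigsby \cite{Gr}. The proof in \cite{ACS} uses
twisted grid diagrams, and it is noted there that one could instead use the
structure theory of \cite{RR}. We read the complex off two curves in the plane,
in the manner of \cite{GMM,GLV}.

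\section{A comparison principle}\label{sec:comparison}

We work over $\Z_2$. Let $K$ be an oriented null-homologous knot in a rational
homology sphere $Y$, and let $\s$ be a spin$^c$ structure on $Y$. A doubly
pointed diagram $(\Sigma,\ba,\bb,w,z)$ for $(Y,K)$ gives each generator two
absolute Maslov gradings $\gr_w$ and $\gr_z$, one for each basepoint. The
Alexander grading is
\begin{equation}\label{eq:A}
A=\tfrac12(\gr_w-\gr_z);
\end{equation}
see \cite[Section 1.2]{Ze} for this form of the usual normalization. The complex
$\CFK(Y,K,\s)$ is $CF^\infty(Y,\s)$, computed with the basepoint $w$, with
$U^k\x$ placed at the point $(-k,A(\x)-k)$ of the plane. Its homology is
$\Z_2[U,U^{-1}]$. Call a cycle \textbf{essential} if it is non-zero in homology.
The correction term $d(Y,\s)$ is the top degree of an essential cycle in the
span $CF^-$ of the elements $U^k\x$ with $k\ge0$.

A \textbf{south-west region} is a closed set $C\subset\R^2$ that is preserved by
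decreasing either coordinate. We always assume $(0,0)\in\partial C$, so that
\begin{equation}\label{eq:diag}
(a,a)\in C\iff a\le 0 .
\end{equation}
Put $C_t=C+(t,t)$. Then $\Upsilon^C(Y,K,\s)$ is the least $t$ for which
$\CFK(Y,K,\s)$ has an essential cycle of degree $d(Y,\s)$ supported in $C_t$.

For $\epsilon=\pm1$ let $Y_\epsilon$ be the result of $\epsilon$-surgery on $K$,
and let $X_\epsilon$ be the two-handle cobordism from $Y$ to $Y_\epsilon$. Two
extensions of $\s$ over $X_\epsilon$ differ by a multiple of the class dual to
the cocore. The boundary of the cocore is null-homologous in $Y_\epsilon$,
because there the meridian of $K$ is homologous, up to sign, to the Seifert
longitude. So all extensions restrict to the same spin$^c$ structure
$\s_\epsilon$ on $Y_\epsilon$. This section proves the following.

\begin{thm}\label{bound}
For every south-west region $C$,
\[
d(Y_{+1},\s_{+1})\ \le\ d(Y,\s)-2\Upsilon^C(Y,K,\s)\ \le\ d(Y_{-1},\s_{-1}).
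\]
\end{thm}

Place $CF^\infty(Y_\epsilon,\s_\epsilon)$ on the diagonal of the plane, with
$U^k\x$ at $(-k,-k)$. A $U$-equivariant chain map is \textbf{local} if it
preserves degree, is an isomorphism on homology, and increases neither
coordinate. We derive Theorem~\ref{bound} from a lemma.

\begin{lem}\label{maps}
For suitable Heegaard diagrams there are local maps
\[
CF^\infty(Y_{+1},\s_{+1})\to\CFK(Y,K,\s)
\quad\text{and}\quad
\CFK(Y,K,\s)\to CF^\infty(Y_{-1},\s_{-1}).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{bound}]
Write $d=d(Y,\s)$ and $d_\epsilon=d(Y_\epsilon,\s_\epsilon)$. By the lemma,
$d-d_\epsilon$ is an even integer. For each of the three complexes, consider the
least $t$ such that $C_t$ supports an essential cycle of degree $d$. This number
cannot increase along a local map, and for $\CFK(Y,K,\s)$ it is
$\Upsilon^C(Y,K,\s)$. By \eqref{eq:diag}, the part of
$CF^\infty(Y_\epsilon,\s_\epsilon)$ in $C_t$ is $U^{-\lfloor t\rfloor}CF^-$,
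whose top essential cycle has degree $d_\epsilon+2\lfloor t\rfloor$. For this
complex the least $t$ is therefore $(d-d_\epsilon)/2$. Hence
\[
\tfrac12(d-d_{-1})\le\Upsilon^C(Y,K,\s)\le\tfrac12(d-d_{+1}).\qedhere
\]
\end{proof}

To prove the lemma we use the standard Heegaard triple of a surgery. Take a
diagram for $(Y,K)$ in which $\beta_g$ is a meridian of $K$. Let $\gamma_g$ be
the $\epsilon$-framed longitude, meeting $\beta_g$ once and missing the other
$\beta_i$. For $i<g$ let $\gamma_i$ be a small Hamiltonian translate of
$\beta_i$. Put $w$ and $z$ near $\beta_g\cap\gamma_g$, at the ends of a short
arc that crosses $\beta_g$ once and meets no other curve.

The diagram $(\Sigma,\ba,\bg)$ represents $Y_\epsilon$ and has $w$ and $z$ in
the same region. There \eqref{eq:A} gives $A=0$, in agreement with the diagonal
placement. The basepoints also share a region of $(\Sigma,\bb,\bg)$, as one sees
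by travelling alongside $\gamma_g$. So the top generator $\Theta$ of that
diagram is the same for both basepoints.

For $\epsilon=-1$ use the triple $(\Sigma,\ba,\bb,\bg)$, which represents
$X=X_{-1}$, from $Y$ to $Y_{-1}$. For $\epsilon=+1$ use
$(\Sigma,\ba,\bg,\bb)$, which represents $X=-X_{+1}$, from $Y_{+1}$ to $Y$. In
both cases $\chi(X)=1$, and $H_2(X;\Z)$ is generated by a capped-off Seifert
surface $\widehat F$ of square $-1$. For a spin$^c$ structure $\tf$ on $X$ put
$k(\tf)=\langle c_1(\tf),[\widehat F]\rangle$. Then $c_1(\tf)^2=-k(\tf)^2$, and
$k$ is a bijection from the extensions of $\s$ to the odd integers.

A class of triangles $\psi\in\pi_2(\x,\Theta,\y)$ and a basepoint
$v\in\{w,z\}$ determine a spin$^c$ structure $\s_v(\psi)$ on $X$. We recall
three facts about singly pointed triples. None of them involves the knot
filtration.

\begin{enumerate}
\item[(a)] Summing over all $\y$ and all $\psi$ with $\mu(\psi)=0$ and
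$\s_w(\psi)=\tf$, the formula
\[
f_\tf(\x)=\sum\#\mathcal M(\psi)\,U^{n_w(\psi)}\y
\]
defines a chain map on $CF^\infty$. As $X$ is a negative definite two-handle
cobordism between rational homology spheres, $f_\tf$ is an isomorphism on
homology \cite[Proposition 9.4]{OSabs}.

\item[(b)] If $\mu(\psi)=0$, the degree formula
\cite[Theorem 7.1 and its proof]{OStri} reads
\[
\gr_v(\y)-2n_v(\psi)-\gr_v(\x)
=\frac{c_1(\s_v(\psi))^2-2\chi(X)-3\sigma(X)}{4}
=\frac{1-k(\s_v(\psi))^2}{4}.
\]

\item[(c)] If $P$ is a triply periodic domain representing $[\widehat F]$, then
\cite[Proposition 6.3]{OStri}
\[
k(\s_v(\psi))=\widehat\chi(P)+\#\partial P+2\sigma(\psi,P)-2n_v(P).
\]
The first three terms (Euler measure, boundary count and dual spider number) do
not depend on $v$.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{maps}]
The Seifert longitude is $\gamma_g-\epsilon\beta_g$, so $\beta_g$ occurs in
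$\partial P$ with multiplicity $\pm1$. This is the only place where we use the
size of the framing. It follows that $\eta=n_w(P)-n_z(P)$ equals $\pm1$, and
(c) gives
\[
k(\s_z(\psi))=k(\s_w(\psi))+2\eta .
\]
Let $\tf$ be the extension of $\s$ with $k(\tf)=-\eta$. Every $\psi$ counted by
$f_\tf$ then has $k(\s_w(\psi))=-\eta$ and $k(\s_z(\psi))=\eta$. So the right
side of (b) vanishes for both basepoints:
\[
\gr_w(\y)-2n_w(\psi)=\gr_w(\x),\qquad \gr_z(\y)-2n_z(\psi)=\gr_z(\x).
\]
The first equation says that $f_\tf$ preserves degree. Subtracting the second
and using \eqref{eq:A}, we get $A(\y)-n_w(\psi)=A(\x)-n_z(\psi)$. Thus the term
$U^{n_w(\psi)}\y$ lies at
\[
\bigl(0,A(\x)\bigr)-\bigl(n_w(\psi),n_z(\psi)\bigr).
\]
Holomorphic triangles have non-negative multiplicities, so $f_\tf$ increases
neither coordinate. By (a) it is a local map.
\end{proof}

\section{Slice knots and their cyclic branched covers}\label{sec:covers}

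Recall that $d(Y,\s)=0$ whenever $\s$ extends over a rational homology ball
bounded by $Y$ \cite[Theorem 1.2]{OSabs}.

\begin{thm}\label{slice}
Let $(Y,K,\s)$ be as in Section~\ref{sec:comparison}. Suppose that $Y$ bounds a
rational homology ball $W$ over which $\s$ extends, and that $K$ bounds a smooth
disk $D\subset W$. Then $\Upsilon^C(Y,K,\s)=0$ for every south-west region $C$.
\end{thm}

\begin{proof}
In $Z=W\cup_Y X_\epsilon$, the disk $D$ and the core of the two-handle form a
sphere $S$. Since $W$ is a rational homology ball, $S$ is rationally homologous
to $\widehat F$ and carries all the reduced rational homology of $Z$. In
particular $S\cdot S=\epsilon$. Blowing down $S$ gives a rational homology ball
with boundary $Y_\epsilon$. To see that $\s_\epsilon$ extends over this ball,
extend the spin$^c$ structure from $W$ to $Z$, remove a neighbourhood of $S$,
and extend over the four-ball that replaces it. So all three correction terms
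in Theorem~\ref{bound} are zero.
\end{proof}

Now let $K\subset S^3$ and let $m$ be a prime power. Then $\Sigma^m(K)$ is a
rational homology sphere, in which $\wt K$ bounds a lift of a Seifert surface.
Its canonical spin structure $\s_0$ is obtained as follows
\cite[Lemma 2.1]{GRS}. Pull back the spin structure of $S^3$ to the complement
of $\wt K$, and if $m$ is even twist it by the mod $2$ linking number with
$\wt K$. The result is the bounding spin structure on a meridian, so it extends
across $\wt K$. By definition,
\[
\Upsilon^C_\xi(K)=\Upsilon^C(\Sigma^m(K),\wt K,\s_0+\xi).
\]

\begin{proof}[Proof of Theorem \ref{main}]
Let $W$ be the $m$-fold cyclic cover of $B^4$ branched along a slice disk, and
let $G$ be the image of $H^2(W;\Z)\to H^2(\Sigma^m(K);\Z)$. By Casson and Gordon
\cite[Lemmas 2 and 3]{CG}, $W$ is a rational homology ball and
$|G|^2=|H^2(\Sigma^m(K);\Z)|$. The construction of $\s_0$ applies equally to
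$W$, so $\s_0$ extends over $W$. Hence so does $\s_0+\xi$ for every $\xi\in G$.
The lift of the slice disk bounds $\wt K$, and Theorem~\ref{slice} applies.
\end{proof}

Concordance invariance, also proved in \cite{ACS}, is a formal consequence once
the connected sum and mirror formulas are available.

\begin{cor}
The number $\Upsilon^C(\Sigma^m(K),\wt K,\s_0)$ depends only on the smooth
concordance class of $K$.
\end{cor}

\begin{proof}
Let $K_0$ and $K_1$ be concordant, and put
$\K_i=\CFK(\Sigma^m(K_i),\wt K_i,\s_0)$. By
\cite[Theorem 7.1 and Section 3.5]{OSknot}, the corresponding complex of the
slice knot $-K_0\#K_1$ is $\K_0^*\otimes\K_1=\operatorname{Hom}(\K_0,\K_1)$. Its
correction term is zero, so those of $\K_0$ and $\K_1$ agree. Theorem~\ref{main},
with $\xi=0$ and $C$ the third quadrant, provides an essential cycle of degree
zero supported in that quadrant. Such a cycle is a local map $\K_0\to\K_1$.
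Therefore $\Upsilon^C(\K_1)\le\Upsilon^C(\K_0)$ for every $C$, and the reverse
inequality follows by symmetry.
\end{proof}

\section{Lifts of alternating torus knots}

Fix $p=2n+1\ge3$, the case $p=1$ being trivial. Let $Y=\Sigma^2(T_{2,p})$,
oriented as a cover of $S^3$, and let $\wt K\subset Y$ be the lift of the
positive torus knot $T_{2,p}$. We use the conventions of Ozsv\'ath and Szab\'o:
a Heegaard surface is oriented as the boundary of the $\alpha$-handlebody, and
the boundary of a bigon from $\x$ to $\y$ runs from $\x$ to $\y$ along $\alpha$.

\begin{lem}\label{coords}
The manifold $Y$ has a Heegaard torus $T=\R^2/\Z^2$ on which $\wt K$ is the
circle $x=0$ and the curves $\alpha$ and $\beta$ have directions $(p,n)$ and
$(p,n+1)$. The Heegaard orientation of $T$ is opposite to that of $\R^2$.
\end{lem}

We first use the lemma, and prove it at the end of the section.

\begin{proof}[Proof of Theorem \ref{torus}]
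Put $w=(0,0)$ and $z=(0,\frac12)$. Start with straight curves, so that one lift
of $\alpha$, and all lifts of $\beta$, are given by
\[
\wt\alpha:\ py=nx-\tfrac12,\qquad
\wt\beta_h:\ py=(n+1)x+h+\tfrac12\quad(h\in\Z).
\]
Slide the points of $\alpha\cap\wt K$ along $\wt K$ to heights in
$(\frac12,1)$, and those of $\beta\cap\wt K$ to heights in $(0,\frac12)$. Do
this without passing $w$ or changing the order of the points of either curve,
and keep the curves straight between these points. The basepoints now cut
$\wt K$ into an arc missing $\alpha$ and an arc missing $\beta$, so we have a
doubly pointed diagram for $\wt K$. Its generators are the points of
$\wt\alpha\cap\wt\beta_h$ with $|h|\le n$, and each $h$ gives one spin$^c$
structure.

The lifts are graphs of functions. On the line $x=j\in\Z$, the curve $\wt\alpha$
passes just below height $\lceil jn/p\rceil$, and $\wt\beta_h$ passes just above
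height $\lfloor(j(n+1)+h)/p\rfloor$. So $\wt\beta_h$ is the higher of the two
exactly when some integer $r$ satisfies
\begin{equation}\label{eq:interval}
jn\le pr\le j(n+1)+h .
\end{equation}
With $l=2r-j$, this says that $|pl-h|\le j+h$ for some $l\equiv j\pmod2$. The
minimum of $|pl-h|$ is $|h|$ over even $l$, and $p-|h|$ over odd $l$. Put
$e=|h|-h$ and $q=p-2|h|$. We conclude that $\wt\beta_h$ is higher exactly for
the even $j\ge e$ and the odd $j\ge e+q$.

The graphs therefore cross at $q$ points $\x_1,\dots,\x_q$, numbered from the
left. They enclose $q-1$ bigons, one around each of the lines
$x=e,\dots,e+q-2$. For these $j$ we have $0\le j+h<p$, so the ends of the
interval \eqref{eq:interval} differ by less than $p$. Each bigon thus contains
exactly one basepoint: $w$ if $\wt\beta_h$ is on top, and $z$ otherwise. A
domain between non-consecutive crossings has multiplicities of both signs, so
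these bigons give the whole differential (see \cite[Section 6]{OSknot},
\cite{GMM}). The first bigon has $\wt\beta_h$ on top, and the orientation
statement in Lemma~\ref{coords} gives
\[
\partial\x_{2i}=U\x_{2i-1}+\x_{2i+1},\qquad\partial\x_{2i-1}=0 .
\]
Let $d$ be the correction term of this spin$^c$ structure. The group
$\widehat{HF}$ is generated by $\x_1$ for the basepoint $w$, and by $\x_q$ for
$z$. Hence $\gr_w(\x_i)=d-(i-1)$ and $\gr_z(\x_i)=d-(q-i)$, and \eqref{eq:A}
gives $A(\x_i)=\frac{q+1}2-i$. This is the staircase complex of $T_{2,q}$,
shifted by $d$.

It remains to match the labels. Translation by $(2,1)$ takes $\wt\beta_h$ to
$\wt\beta_{h-1}$. This vector has intersection number $\pm1$ with both $\alpha$
and $\beta$, so it represents the core of either solid torus. Thus $h$ is the
label in the statement, up to an overall sign and a translation, and the sign
does not matter. Conjugation preserves the rank of $\widehat{HFK}$
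\cite[Section 3.5]{OSknot}, and only $h=0$ gives rank $p$. So $h=0$ is
self-conjugate, and since $p$ is odd it is $\s_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{coords}]
Cut $S^3$ along the standard M\"obius band bounded by $T_{2,p}$. The result is a
solid torus $V$, on whose boundary the knot is twice a meridian plus $p$ times a
longitude. The manifold $Y$ consists of two copies of $V$, glued along a torus
$T$ containing $\wt K$. Choose coordinates with $\wt K=(0,1)$, and write the two
meridians as $\alpha=(p,a)$ and $\beta=(p,b)$. Our description of the knot on
$\partial V$ shows that $2a$ and $2b$ are both $\pm1$ modulo $p$. Since
$|H_1(Y;\Z)|=p$, we have $|b-a|=1$, and after a reflection $b=a+1$. These
conditions force $a\equiv n\pmod p$, and a shear makes $a=n$.

The M\"obius band induces the framing $2p$ on $T_{2,p}$, so $T$ induces the
framing $p$ on $\wt K$. As for torus knots in $S^3$, the surface framing of a
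curve $u\alpha+v\beta$ is $uv\,(\alpha\cdot\beta)$, computed in the Heegaard
orientation. Since $\wt K=\beta-\alpha$, we get $\alpha\cdot\beta=-p$. In the
orientation of $\R^2$ this intersection number is $+p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} A. Alfieri, \emph{Upsilon-type concordance invariants}, Algebr.
Geom. Topol. 19 (2019).
\bibitem{ACS} A. Alfieri, D. Celoria and A. Stipsicz, \emph{Upsilon invariants
from cyclic branched covers}, Studia Sci. Math. Hungar. 58 (2021);
arXiv:1809.08269.
\bibitem{CG} A. Casson and C. Gordon, \emph{Cobordism of classical knots}, in
\`A la recherche de la topologie perdue, Progr. Math. 62, Birkh\"auser, 1986.
\bibitem{GMM} H. Goda, H. Matsuda and T. Morifuji, \emph{Knot Floer homology of
$(1,1)$-knots}, Geom. Dedicata 112 (2005).
\bibitem{GLV} J. Greene, S. Lewallen and F. Vafaee, \emph{$(1,1)$ L-space
knots}, Compos. Math. 154 (2018).
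\bibitem{Gr} J. E. Grigsby, \emph{Knot Floer homology in cyclic branched
covers}, Algebr. Geom. Topol. 6 (2006).
\bibitem{GRS} J. E. Grigsby, D. Ruberman and S. Strle, \emph{Knot concordance
and Heegaard Floer homology invariants in branched covers}, Geom. Topol. 12
(2008).
\bibitem{Hom} J. Hom, \emph{A survey on Heegaard Floer homology and
concordance}, J. Knot Theory Ramifications 26 (2017).
\bibitem{HLL} J. Hom, A. S. Levine and T. Lidman, \emph{Knot concordance in
homology cobordisms}, Duke Math. J. 171 (2022).
\bibitem{JM} A. Juh\'asz and M. Marengon, \emph{Concordance maps in knot Floer
homology}, Geom. Topol. 20 (2016).
\bibitem{NW} Y. Ni and Z. Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J.
Reine Angew. Math. 706 (2015).
\bibitem{OSS} P. Ozsv\'ath, A. Stipsicz and Z. Szab\'o, \emph{Concordance
homomorphisms from knot Floer homology}, Adv. Math. 315 (2017).
\bibitem{OSabs} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer
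homologies and intersection forms for four-manifolds with boundary}, Adv. Math.
173 (2003).
\bibitem{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot
invariants}, Adv. Math. 186 (2004).
\bibitem{OStri} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and
invariants for smooth four-manifolds}, Adv. Math. 202 (2006).
\bibitem{Pe} T. Peters, \emph{A concordance invariant from the Floer homology of
$\pm1$ surgeries}, arXiv:1003.3038.
\bibitem{Ra} J. Rasmussen, \emph{Floer homology and knot complements}, PhD
thesis, Harvard University, 2003; arXiv:math/0306378.
\bibitem{RR} J. Rasmussen and S. D. Rasmussen, \emph{Floer simple manifolds and
L-space intervals}, Adv. Math. 322 (2017).
\bibitem{Sa} K. Sato, \emph{The $\nu^+$-equivalence classes of genus one knots},
arXiv:1907.09116.
\bibitem{Ze} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer
homology}, Quantum Topol. 10 (2019).
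\end{thebibliography}
\end{document}
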